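\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setenumerate{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\g}{\boldsymbol{g}}
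\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tn}{\widetilde{\nu}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Spatial Coalescents with Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koepernik classified the sampling consistent Markov coalescents on the torus whose lineages are independent Brownian bridges along the branches of the genealogical tree. They are the Brownian spatial $\Xi$-coalescents.

We obtain the classification without independence. The bridges may be coupled by arbitrary continuous many-body potentials, and a merger may be weighted by the locations of all lineages present. On any compact connected manifold, the sampling consistent coalescents of this kind are parametrised by a measure $\Xi$ and a continuous function $h\ge0$. The function $h$ describes events in which the whole sample descends from one founder whose success depends on its location. No other interaction is compatible with sampling consistency.

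For independent bridges we also classify the sampling consistent coalescents for every Markov motion with positive transition densities on a Polish space, without compactness, stationarity or a Feller property. A positive eigenfunction of the motion appears as a new parameter. For Brownian motion on $\R^d$ this gives a complete and explicit list.
\end{abstract}

\maketitle

\section{Introduction}
A coalescent records how the ancestral lineages of a sample merge as one looks further into the past. If it comes from a population, then samples of different sizes must have compatible genealogies. For unstructured populations, this requirement and the Markov property leave only the $\Xi$-coalescents. Koepernik~\cite{Koe} proved a counterpart for lineages that move on the torus, assuming that between mergers they are independent Brownian bridges.

In this paper we ask what remains of that theorem when the lineages interact, and when the torus is replaced by a general space. We first recall the two known classifications.

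\subsection{Coalescents}
Write $[n]=\{1,\ldots,n\}$. Let $\zero_n$ be the partition of $[n]$ into singletons and $\one_n$ the partition with one block. A \emph{merger} is a partition $\pi\neq\zero_n$ of some $[n]$. Its $|\pi|$ blocks are ordered by their least elements. A partition $\pi$ of $[n]$ extends to $[n+1]$ in $|\pi|+1$ ways: in $\pi^+$ the new element is a singleton, and in $\pi+j$ it joins the $j$th block.

A label invariant coalescent is specified by rates $\lambda_\pi\ge0$ that depend only on the block sizes of the merger $\pi$. It is sampling consistent if and only if
\begin{equation}\label{eq:rec}
\lambda_\pi=\lambda_{\pi^+}+\sum_{j=1}^{|\pi|}\lambda_{\pi+j}\qquad\text{for every merger }\pi.
\end{equation}

\begin{theorem}[\cite{MS,Sch}]\label{thm:xi}
The label invariant non-negative solutions of \eqref{eq:rec} are exactly the rates of the $\Xi$-coalescents. They are in bijection with the finite measures $\Xi$ on $\{\xi_1\ge\xi_2\ge\ldots\ge0,\ \sum_i\xi_i\le1\}$.
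\end{theorem}

We call $\Xi$ \emph{star-shaped} if only the mergers $\one_n$ have positive rate. Let $\lambda_n$ be the sum of $\lambda_\pi$ over the mergers of $[n]$. Summing \eqref{eq:rec} gives
\begin{equation}\label{eq:total}
\lambda_1=0,\qquad \lambda_{n+1}=\lambda_n+\sum_{j=1}^n\lambda_{\zero_n+j}.
\end{equation}

\subsection{Spatial Coalescents}
In a \emph{spatial coalescent} each lineage also has a location in a space $E$. We always take the process to be Markov and label invariant (Definition~\ref{def:coal}), and write $P^{\x}$ for its law from the locations $\x=(x_1,\ldots,x_n)$. It is \emph{non-trivial} if a merger has positive probability under some $P^{\x}$. Let $\pr$ be the map that forgets the last sampled individual.

\begin{definition}[\cite{Koe}]
A spatial coalescent is \emph{sampling consistent} if for every $\x$ there is a probability measure $\mu_{\x}$ with
\begin{equation}\label{eq:cons}
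\int \mu_{\x}(\dd y)\,P^{\x,y}\circ\pr^{-1}=P^{\x}.
\end{equation}
\end{definition}

A \emph{Brownian spatial coalescent} is one whose lineages, given the forest and the times and places of the mergers, are independent Brownian bridges, continued by Brownian motions beyond the roots. The main result of \cite{Koe} is the following.

\begin{theorem}[{\cite[Section 1.4]{Koe}}]\label{thm:koe}
A Feller Brownian spatial coalescent on the flat torus is sampling consistent if and only if it is a Brownian spatial $\Xi$-coalescent.
\end{theorem}

The latter is obtained by running Brownian motion along the tree of a $\Xi$-coalescent, from a uniformly placed root, and conditioning on the locations of the leaves.

\subsection{Spatial Coalescents with Interaction}\label{sec:introint}
Independent movement forwards in time does not make the lineages independent bridges, because a lineage is the path of individuals known to have descendants. Already for branching Brownian motion with growth rate $s(x)$, the many-to-one formula weights a lineage $\omega$ by $\exp\int s(\omega_t)\dd t$. Under competition one expects the weight to involve several lineages at once. This motivates a larger class.

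\begin{definition}
Let $V=(V_n)_{n\ge2}$ be symmetric functions $V_n\colon E^n\to\R$. A spatial coalescent is \emph{Brownian with interaction $V$} if a single lineage is a Brownian motion and the following holds. Given the time $\zeta$ of the first merger and the state at that time, the $n$ paths before $\zeta$ have the law of independent Brownian bridges reweighted by $\exp(-\int_0^\zeta V_n(\omega_t)\dd t)$.
\end{definition}

The precise version is Definition~\ref{def:int}. No relation between the different $V_n$ is assumed. We also condition on the whole state at time $\zeta$, so the weight of a merger may depend arbitrarily on lineages that take no part in it. Even for $V=0$ the class is therefore larger than that of \cite{Koe}.

Let $E$ be a compact connected Riemannian manifold without boundary, such as the torus, and let $h\colon E\to[0,\infty)$ be continuous. Let $g>0$ be the ground state of $\frac12\Delta-h$, with $\int g=1$. Its eigenvalue is $-\gamma$, where $\gamma=\int hg$. The \emph{$(\Xi,h)$-coalescent}, defined formally in Section~\ref{sec:model}, can be described as follows.
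\begin{enumerate}
\item Run a $\Xi$-coalescent. At an independent exponential time of rate $\gamma$, merge all lineages that are left.
\item Place the most recent common ancestor according to the density $hg/\gamma$ if it was created at that exponential time, and according to $g$ otherwise.
\item From there, run independent Brownian motions with drift $\nabla\log g$ along the branches to the leaves, and a Brownian motion into the past.
\item Condition on the locations of the leaves.
\end{enumerate}
For $h=0$ this is the Brownian spatial $\Xi$-coalescent. Our main result says that these are all the examples.

\begin{theorem}\label{thm:main}
Let $E$ be a compact connected Riemannian manifold without boundary. For a non-trivial spatial coalescent on $E$ that is Brownian with continuous interaction $V$, the following are equivalent.
\begin{enumerate}
\item It is sampling consistent.
\item For each $n\ge1$, \eqref{eq:cons} has a solution for at least one configuration $\x$ of size $n$.
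\item It is the $(\Xi,h)$-coalescent for some $(\Xi,h)\neq(0,0)$ with $\min h=0$.
\end{enumerate}
In that case $V_n(\x)-\sum_ih(x_i)$ is constant for every $n\ge2$. The pair $(\Xi,h)$ and the measures $\mu_{\x}$ are unique, and every such pair occurs.
\end{theorem}

Taking $V=0$ on the torus gives Theorem~\ref{thm:koe}. The same conclusion holds much more widely.

\begin{corollary}
Consider a sampling consistent coalescent as in Theorem~\ref{thm:main}. Suppose that $E$ is the torus and $V_2$ is translation invariant, or that for some $n$ it is impossible for $n$ lineages to merge into one in a single event. Then all $V_n$ are constant, and the process is a Brownian spatial $\Xi$-coalescent.
\end{corollary}

Indeed, either condition forces $h=0$.

\begin{remark}\label{rem:sharp}
Some regularity of $V$ is needed. Brownian motions on the circle that merge in pairs at a rate given by their collision local time satisfy \eqref{eq:cons} for every $\mu_{\x}$. They correspond formally to $V_n=\sum_{i<j}\delta(x_i-x_j)$. Connectedness is needed too: the structured coalescent on a finite set is sampling consistent, and there $V_n$ counts the pairs with $x_i=x_j$.
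\end{remark}

\subsection{General Spatial Motions}
Now let $Y$ be a c\`adl\`ag Markov process on a Polish space $E$, with positive transition densities $p_t(x,y)$ with respect to a $\sigma$-finite measure $\dd y$ (Section~\ref{sec:motion}). Examples are Brownian motion on Euclidean or hyperbolic space, symmetric stable processes, and irreducible non-explosive Markov chains. A \emph{$Y$-spatial coalescent} is defined like a Brownian spatial coalescent, with $Y$ as the motion backwards in time.

Call $g\colon E\to(0,\infty)$ an \emph{eigenfunction}, with eigenvalue $\theta$, if for every $t>0$
\[
\int g(y)p_t(y,z)\dd y=\e^{\theta t}g(z)\qquad\text{for a.e.\ }z.
\]
Then $\widehat p_t(z,y)=\e^{-\theta t}g(y)p_t(y,z)/g(z)$ is a transition density. To build the \emph{$(\Xi,g)$-coalescent}, sample the tree of a $\Xi$-coalescent and run $Y$ backwards from $x_1$ along the lineage of the first leaf. Run $\widehat p$ forwards along all other branches, and condition on the remaining leaves being at $x_2,\ldots,x_n$. If $\Xi$ is star-shaped, leaf $i+1$ may use its own eigenfunction $g_i$. We write $\g=(g_1,g_2,\ldots)$ in both cases.

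\begin{theorem}\label{thm:gen}
For a non-trivial $Y$-spatial coalescent, conditions \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:main} are equivalent. They hold if and only if it is the $(\Xi,\g)$-coalescent for some $\Xi\neq0$ and eigenfunctions $g_1,g_2,\ldots$, which are all equal unless $\Xi$ is star-shaped. The measures $\Xi$ and $\mu_{\x}$ are unique, each $g_n$ is unique up to a constant factor, and all such parameters occur.
\end{theorem}

\begin{corollary}\label{cor:Rd}
\begin{enumerate}
\item If $\inf p_1>0$, then the non-trivial sampling consistent $Y$-spatial coalescents are parametrised by $\Xi\ne0$ alone.
\item For Brownian motion on $\R^d$, they are the $(\Xi,\g)$-coalescents in which each eigenfunction has the form
\[
g(x)=\int\e^{a\cdot x}\varrho(\dd a),
\]
where $\varrho$ is a finite non-zero measure on a sphere $\{|a|^2=2\theta\}$ with $\theta\ge0$.
\end{enumerate}
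\end{corollary}

In case (ii), the time and place at which two lineages merge have density proportional to $\e^{-(\lambda_2+\theta)t}p_t(x_1,z)p_t(x_2,z)/g(z)$. So the conclusion of Theorem~\ref{thm:koe}, that merger locations are weighted uniformly, fails on $\R^d$.

\subsection{Related Literature}
Theorem~\ref{thm:xi} builds on \cite{Kin,DK,Pit,Sag}. The work closest to ours is \cite{Koe}. From it we take the notion of sampling consistency, the description of a coalescent by transition measures and a normalising function, and the decomposition according to how one more leaf joins a tree. An extension to well-behaved stationary motions on compact spaces is anticipated in \cite[Section~1.7.2]{Koe}, in agreement with Corollary~\ref{cor:Rd}(i). The example $g=1$ on $\R^d$ is announced in \cite[Section~1.7.3]{Koe}, without a classification. Garrett and Nava Trejo~\cite{GN} obtain Brownian spatial coalescents as limits of logistic branching processes.

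For finitely many types, consistent coalescents are classified in \cite{JKR,GKNP}. There \eqref{eq:cons} is required for every $\mu_{\x}$, which excludes the processes of \cite{Koe}. Feynman--Kac weights for a single lineage in a population with competition are derived in \cite{CHMT,DB}.

The first half of Lemma~\ref{lem:structure} is a version of the fact that Markov processes with the same bridges are Doob transforms of each other \cite{Fit}. Our main tool is the conditional law of the additional lineage given the others, as in the theory of Markov functions \cite{RP}. We study the operators that preserve the span of these conditional laws, which is in the spirit of the estimation algebra in nonlinear filtering \cite{BC}.

\subsection{Conclusion and Outlook}
It is argued in \cite[Section~1.7.1]{Koe} that reproduction which depends on space leads to non-Markovian genealogies. That argument assumes independent bridges. Theorem~\ref{thm:main} shows that the underlying rigidity survives arbitrary continuous interactions, with exactly one exception, the founder bias $h$.

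We do not prove that every Markovian genealogy of an interacting population satisfies Definition~\ref{def:int}. Singular potentials as in Remark~\ref{rem:sharp}, and interactions on non-compact spaces, remain unclassified. Finally, by Theorem~\ref{thm:gen} every non-trivial sampling consistent $Y$-spatial coalescent reaches a common ancestor, even if $Y$ is transient. Populations of infinite mass that contain unrelated families therefore need a different notion of consistency.

\subsection{Structure}
Section~\ref{sec:setup} contains the formal definitions. Section~\ref{sec:proofs} first develops the arguments common to both theorems, and then proves the ``only if'' direction of each.

\section{Setup}\label{sec:setup}

\subsection{Spatial Motions}\label{sec:motion}
Let $E$ be a Polish space with a $\sigma$-finite measure $\dd y$. Densities and the phrase ``a.e.'' refer to this measure and its powers. Let $Y$ be a conservative c\`adl\`ag Markov process with laws $Q^x$. We assume that it has jointly measurable transition densities $p_t(x,y)\in(0,\infty)$ that satisfy the Chapman--Kolmogorov equations at every point.

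The bridge $B_t^{x,y}$ is the law on paths indexed by $[0,t)$ whose restriction to $[0,s]$, for $s<t$, has density $p_{t-s}(\omega_s,y)/p_t(x,y)$ with respect to $Q^x$. For $\x,\y\in E^n$, we write $p_t(\x,\y)$ and $B_t^{\x,\y}$ for the products over the coordinates.

An \emph{interaction} is a sequence of bounded, measurable, symmetric functions $V_n\colon E^n\to\R$ with $V_1=0$. Put
\[
K_t^{\x,\y}(\dd\omega)=p_t(\x,\y)\exp\Big(-\int_0^tV_n(\omega_s)\dd s\Big)B_t^{\x,\y}(\dd\omega),
\]
and let $q_t(\x,\y)\in(0,\infty)$ be its total mass. With $*$ denoting concatenation of paths, the finite-dimensional distributions of the bridges give
\begin{equation}\label{eq:concat}
K_{s+t}^{\x,\z}=\int K_s^{\x,\y}*K_t^{\y,\z}\dd\y,\qquad Q^x=\int K_t^{x,y}*Q^y\dd y .
\end{equation}

\subsection{Spatial Coalescents}
A \emph{state space} is a union $\cX$ of symmetric Borel sets $\cX_n\subset E^n$ with $\cX_1=E$, such that $E_{\x}=\{y:(\x,y)\in\cX\}$ has full measure for each $\x\in\cX$. In particular $\cX_n$ has full measure. The measure $\mu_{\x}$ in \eqref{eq:cons} is required to be carried by $E_{\x}$.

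We consider right-continuous paths $(\Pi_t,\X_t)_{t\ge0}$, where $\Pi_t$ is a partition of $[n]$ that coarsens from $\Pi_0=\zero_n$, and $\X_t\in E^{|\Pi_t|}$ lists the locations of its blocks. Let $\zeta\in(0,\infty]$ be the first jump time of $\Pi$.

\begin{definition}\label{def:coal}
A \emph{spatial coalescent} is a measurable family $(P^{\x})_{\x\in\cX}$ of laws on such paths, with $\X_0=\x$ under $P^{\x}$, that has the following properties.
\begin{enumerate}
\item It is equivariant under permutations of $[n]$.
\item Let $T$ be a fixed time or $T=\zeta$. On $\{T<\infty\}$ we have $\X_T\in\cX$ a.s., and given the path up to time $T$, the blocks of $\Pi_T$ evolve according to $P^{\X_T}$.
\end{enumerate}
\end{definition}

The label invariant coalescents of \cite{Koe} are strong Markov, so they satisfy this definition.

\subsection{Spatial Coalescents with Interaction}
For a partition $\pi$ of $[n]$ and $\z\in E^{|\pi|}$, let $\z^\pi\in E^n$ assign to each $i$ the location of its block.

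\begin{definition}\label{def:int}
A spatial coalescent has \emph{motion $Y$ and interaction $V$} if $P^x=Q^x$ for $x\in E$, and the following hold under $P^{\x}$ for $\x\in\cX_n$, $n\ge2$.
\begin{enumerate}
\item Given $\zeta=t<\infty$, $\Pi_\zeta=\pi$ and $\X_\zeta=\z$, the path $\X_{[0,t)}$ has law $K_t^{\x,\z^\pi}/q_t(\x,\z^\pi)$.
\item For each $t>0$, given $\zeta>t$ and $\X_t=\y$, the path $\X_{[0,t)}$ has law $K_t^{\x,\y}/q_t(\x,\y)$.
\end{enumerate}
\end{definition}

Condition (ii) follows from (i) when $\zeta<\infty$ a.s. Adding constants to $V_2,V_3,\ldots$ does not change the definition.

A \emph{$Y$-spatial coalescent} is a spatial coalescent with the following property. Given $(\Pi_t)_{t\ge0}$ and the location of each merged block at its creation, the paths of the blocks are independent. They are bridges of $Y$ for blocks that merge later, and copies of $Y$ for the others. By the Markov property of bridges, such a coalescent has motion $Y$ and interaction $0$.

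\subsection{The $(\Xi,h,\g)$-Coalescent}\label{sec:model}
Let $h\ge0$ be bounded and measurable. Let $p^h_t$ be the transition density of $Y$ killed at rate $h$. For $n\ge1$, let $g_n\colon E\to(0,\infty)$ and $\theta_n\in\R$ satisfy, for every $t>0$,
\begin{equation}\label{eq:eigen}
\int g_n(y)p_t^h(y,z)\dd y=\e^{\theta_nt}g_n(z)\qquad\text{for a.e.\ }z.
\end{equation}
We require that all $g_n$ are equal unless $\Xi$ is star-shaped, and that
\begin{equation}\label{eq:recurrent}
\int_0^\infty(\lambda_2+h(Y_s))\dd s=\infty\qquad Q^x\text{-a.s., for all }x.
\end{equation}
For $n\ge2$ and each merger $\pi$, put
\begin{equation}\label{eq:model}
\begin{split}
V_n(\x)&=\sum_{i=1}^nh(x_i)+\lambda_n+\theta_1+\ldots+\theta_{n-1},\\
\nu_\pi(\dd\z)&=\big(\lambda_\pi+1_{\{|\pi|=1\}}h(z_1)\big)\prod_{B\in\pi}\prod_{i=1}^{|B|-1}\frac1{g_i(z_B)}\dd\z .
\end{split}
\end{equation}
Define measures on paths by $M^x=Q^x$ and, recursively for $\x\in E^n$ with $n\ge2$,
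\begin{equation}\label{eq:M}
M^{\x}=\sum_{\pi\neq\zero_n}\int_0^\infty\dd t\int\nu_\pi(\dd\z)\,K_t^{\x,\z^\pi}*M^{\z},
\end{equation}
where the partition jumps to $\pi$ at time $t$. Let $N(\x)\in(0,\infty]$ be the total mass of $M^{\x}$. The \emph{$(\Xi,h,\g)$-coalescent} is $P^{\x}=M^{\x}/N(\x)$ on $\cX=\{N<\infty\}$. We use the same name for its restriction to a smaller state space.

The $(\Xi,\g)$-coalescent is the case $h=0$. The $(\Xi,h)$-coalescent is the case in which $Y$ is Brownian motion on a compact manifold and every $g_n$ is the ground state. There \eqref{eq:recurrent} holds by ergodicity unless $(\Xi,h)=(0,0)$.

\begin{remark}
Suppose $g_n=g$ and $\theta_n=\theta$ for all $n$. Multiply $M^{\x}$ by $\prod_ig(x_i)\dd\x$, and on each branch write $p_t^h(y,z)=\e^{\theta t}\widehat p_t(z,y)g(z)/g(y)$. All factors of $g$ cancel except for one at the most recent common ancestor. A period of length $t$ with $n\ge2$ lineages gets the weight $\e^{-(\lambda_n-\theta)t}$. This is the description in Section~\ref{sec:introint}. Leaving the lineage of the first leaf untransformed gives the description of the $(\Xi,g)$-coalescent.
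\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Transition Measures}
We first show that every coalescent with interaction has a form similar to \eqref{eq:M}. As in \cite[Section~3.1]{Koe}, we compute joint laws once from the Markov property and once from the bridges.

\begin{lemma}\label{lem:structure}
Consider a spatial coalescent with motion $Y$ and interaction $V$. After adding a constant to each $V_n$, $n\ge2$, there are a symmetric function $N\colon\cX\to(0,\infty)$, with $N=1$ on $\cX_1$, and $\sigma$-finite measures $\nu_\pi$ on $\cX_{|\pi|}$ such that for all $\x\in\cX$,
\begin{align}
P^{\x}(\zeta>t,\ \X_{[0,t)}\in\dd\omega,\ \X_t\in\dd\y)&=\frac{N(\y)}{N(\x)}K_t^{\x,\y}(\dd\omega)\dd\y,\label{eq:S1}\\
P^{\x}(\zeta\in\dd t,\ \Pi_\zeta=\pi,\ \X_{[0,t)}\in\dd\omega,\ \X_\zeta\in\dd\z)&=\frac{N(\z)}{N(\x)}K_t^{\x,\z^\pi}(\dd\omega)\nu_\pi(\dd\z)\dd t.\label{eq:S2}
\end{align}
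The $\nu_\pi$ are equivariant under relabelling. The added constants are unique, and $N$ is unique up to a factor on each $\cX_n$, $n\ge 2$.
\end{lemma}

\begin{proof}
Fix $n\ge2$. Put $S_t(\x,\dd\y)=P^{\x}(\zeta>t,\X_t\in\dd\y)$ and $G_t^{\x}(\dd\y)=S_t(\x,\dd\y)/q_t(\x,\y)$. Computing the law of $(\X_s,\X_{s+t})$ on $\{\zeta>s+t\}$ in both ways gives
\begin{equation}\label{eq:G}
G_s^{\x}(\dd\y)\,G_t^{\y}(\dd\z)=\dd\y\,G_{s+t}^{\x}(\dd\z).
\end{equation}
Hence $S_s(\x,\dd\y)S_t(\y,E^n)$ is equivalent to $\dd\y$ whenever $S_{s+t}(\x,E^n)>0$. Since $\zeta>0$, this applies to each $\x$ for small $s$ and $t$. So there is $t_0>0$ with $S_{t_0}(\y,E^n)>0$ for a.e.\ $\y$. Moreover, for each $\x$ and small $s$, the measure $S_s(\x,\cdot)$ charges every set of positive measure. It follows that $S_{t_0}(\x,E^n)\ge S_{s+t_0}(\x,E^n)>0$ for all $\x\in\cX_n$. By iteration, $S_t(\x,E^n)>0$ for all $t$ and $\x$.

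Therefore $G_s^{\x}$ has a positive density. By \eqref{eq:G}, $G_r^{\x}$ is a multiple of $G_t^{\y}$ for a.e.\ $\y$ whenever $t<r$. Any two of these measures are thus proportional, say $G_t^{\x}(\dd\y)=\alpha_t(\x)N(\y)\dd\y$. Now \eqref{eq:G} shows that $\alpha_tN$ is a.e.\ equal to a constant $b(t)$, and that $\alpha_{s+t}(\x)=\alpha_s(\x)b(t)$. The function $b$ is measurable and multiplicative. So $b(t)=\e^{-\beta t}$ and $\alpha_t(\x)=\e^{-\beta t}\alpha(\x)$, where $\alpha N=1$ a.e. Redefine $N=1/\alpha$ on all of $\cX_n$ and add $\beta$ to $V_n$. With Definition~\ref{def:int}(ii) this gives \eqref{eq:S1}. The uniqueness claims follow from the form of $G^{\x}_t$. A permutation can then only multiply $N$ by a constant, which must be $1$ because the permutation has finite order.

For a merger $\pi$ of $[n]$, define the $\sigma$-finite measure
\[
J^{\x}(\dd t,\dd\z)=\frac{N(\x)}{N(\z)q_t(\x,\z^\pi)}P^{\x}(\zeta\in\dd t,\ \Pi_\zeta=\pi,\ \X_\zeta\in\dd\z).
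\]
Compute the law of $(\X_s,\zeta-s,\X_\zeta)$ on $\{s<\zeta<\infty,\Pi_\zeta=\pi\}$ in both ways. This gives $J^{\x}(s+\dd t,\dd\z)=J^{\y}(\dd t,\dd\z)$ for a.e.\ $\y$. So the left-hand side is the same measure $J$ for all $\x$ and all $s>0$, and $J$ is invariant under time shifts. Letting $s\downarrow0$ gives $J^{\x}=J$. By Fubini's theorem, a shift invariant $\sigma$-finite measure has the form $\dd t\,\nu_\pi(\dd\z)$. This proves \eqref{eq:S2}. Equivariance is inherited from $(P^{\x})$.
\end{proof}

\subsection{``If'' Direction of Theorems~\ref{thm:main} and~\ref{thm:gen}}

\begin{proposition}\label{prop:if}
The $(\Xi,h,\g)$-coalescent is a spatial coalescent with motion $Y$ and the interaction in \eqref{eq:model}. If $h=0$, it is a $Y$-spatial coalescent. It is sampling consistent with
\begin{equation}\label{eq:mu}
\mu_{\x}(\dd y)=\frac{N(\x,y)}{N(\x)}g_n(y)\dd y,\qquad\x\in\cX_n .
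\end{equation}
\end{proposition}

\begin{proof}
We show by induction on $n$ that
\begin{equation}\label{eq:Mcons}
\int g_n(y)\,M^{\x,y}\circ\pr^{-1}\dd y=M^{\x},\qquad\x\in E^n.
\end{equation}
Identify each $\nu_\pi$ with its density, and note that $\nu_{\pi^+}(\z,y)$ does not depend on $y$. Put $a(\z)=\sum_jg_n(z_j)\nu_{\zero_n+j}(\z)$. By \eqref{eq:rec}, \eqref{eq:total} and \eqref{eq:model},
\begin{equation}\label{eq:modelrel}
V_{n+1}(\z,y)-V_n(\z)=h(y)+\theta_n+a(\z),\qquad
\nu_\pi=\nu_{\pi^+}+\sum_jg_n(z_j)\nu_{\pi+j}
\end{equation}
for every merger $\pi$ of $[n]$.

Expand the left-hand side of \eqref{eq:Mcons} by \eqref{eq:M}. Fix the paths $\omega$ of the first $n$ lineages up to the first merger time $t$, and the location $y'$ of the last lineage at that time. Integrate out the path of the last lineage and its starting point. By \eqref{eq:eigen} and \eqref{eq:modelrel}, what remains is the $n$-lineage weight of $\omega$ multiplied by $\e^{-A_t}g_n(y')$, where $A_t=\int_0^ta(\omega_s)\dd s$.

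The mergers $\zero_n+j$ are invisible after projection. By \eqref{eq:concat}, they contribute
\[
\Big(\int_0^\zeta a(\omega_t)\e^{-A_t}\dd t\Big)M^{\x}=(1-\e^{-A_\zeta})M^{\x}.
\]
For $n=1$ this equals $M^x$ by \eqref{eq:recurrent}, and there are no other terms. For $n\ge2$, the extensions of a merger $\pi$ of $[n]$ contribute
\[
\iint\e^{-A_t}K_t^{\x,\z^\pi}*\Big(\nu_{\pi^+}(\z)\int g_n(y)M^{\z,y}\circ\pr^{-1}\dd y+\sum_jg_n(z_j)\nu_{\pi+j}(\z)M^{\z}\Big)\dd\z\dd t .
\]
Either $g_n=g_{|\pi|}$ or $\nu_{\pi^+}=0$. So the bracket equals $\nu_\pi(\z)M^{\z}$, by induction and \eqref{eq:modelrel}. Summing over $\pi$ gives $\e^{-A_\zeta}M^{\x}$, and \eqref{eq:Mcons} follows.

Taking total masses gives $\int N(\x,y)g_n(y)\dd y=N(\x)$. Hence $\{N<\infty\}$ is a state space, \eqref{eq:mu} is a probability measure, and \eqref{eq:cons} holds.

Equivariance, the Markov property at $\zeta$ and Definition~\ref{def:int}(i) can be read off from \eqref{eq:M}. By \eqref{eq:concat}, the restriction of $M^{\x}$ to $\{\zeta>t\}$ is $\int K_t^{\x,\y}*M^{\y}\dd\y$. This gives Definition~\ref{def:int}(ii) and, by induction on $n$, the Markov property at fixed times. In both decompositions the new state has $N<\infty$ a.s., because $N(\x)<\infty$.

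If $h=0$, then each $V_n$ is constant. Also $\nu_\pi$ does not depend on the locations of singletons. Integrating out those locations with \eqref{eq:concat} leaves a single bridge on each branch, so the process is a $Y$-spatial coalescent.
\end{proof}

\subsection{Consequences of Sampling Consistency}
From now on, fix a non-trivial coalescent with motion $Y$ and interaction $V$ that satisfies condition (ii) of Theorem~\ref{thm:main}. Let $V$, $N$ and $\nu_\pi$ be as in Lemma~\ref{lem:structure}. For $\z$ of size $n$, put
\[
W(\z,y)=V_{n+1}(\z,y)-V_n(\z),\qquad\rho(\z,y)=N(\z,y)/N(\z).
\]
Call a measure $u$ on $E_{\x}$ \emph{admissible at $\x$} if $\rho(\x,y)u(\dd y)$ is a positive multiple of a solution $\mu_{\x}$ of \eqref{eq:cons}. It is \emph{admissible at level $n$} if this holds for some $\x\in\cX_n$. By assumption, every level has an admissible measure.

For a measurable path $\omega$ in $E^n$ and $t>0$, define
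\begin{align*}
u_t^\omega(y)&=\int u(\dd y')\,p_t(y',y)\int B_t^{y',y}(\dd\eta)\exp\Big(-\int_0^tW(\omega_s,\eta_s)\dd s\Big)>0,\\
F_t^\omega(\z)&=\int u_t^\omega(y)\rho(\z,y)\dd y .
\end{align*}
Scale $u$ so that $\mu_{\x}=\rho(\x,\cdot)u$, and let $\PP=\int\mu_{\x}(\dd y)P^{\x,y}$. Under $\PP$, the symbols $\zeta$, $\Pi$ and $\X$ refer to the projected process, which has law $P^{\x}$. Let $\omega$ be its path before $\zeta$, and $\cG$ the $\sigma$-field generated by the whole projected process. Let $\sigma$ be the first time at which lineage $n+1$ merges.

\begin{lemma}\label{lem:filter}
\begin{enumerate}
\item For $t>0$, we have $\PP(\sigma>t\mid\cG)=F_t^\omega(\omega_t)$ a.s.\ on $\{\zeta>t\}$.
\item On $\{\sigma<\zeta\}$, the law of $(\sigma,\omega_{[0,\sigma)},\omega_\sigma)$ is
\[
\frac{N(\z)}{N(\x)}\sum_{j=1}^nu_t^\omega(z_j)\,K_t^{\x,\z}(\dd\omega)\,\nu_{\zero_n+j}(\dd\z)\dd t.
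\]
\item For each merger $\pi$ of $[n]$ there are functions $r_{\pi,j}$ and a kernel $r_\pi$ with $\nu_{\pi+j}=r_{\pi,j}\nu_\pi$ and $\nu_{\pi^+}(\dd\z,\dd y)=\nu_\pi(\dd\z)r_\pi(\z,\dd y)$. Almost surely on $\{\zeta<\infty,\Pi_\zeta=\pi\}$, with $t=\zeta$ and $\z=\X_\zeta$,
\begin{equation}\label{eq:atmerger}
\PP(\sigma\ge\zeta\mid\cG)=\int u_t^\omega(y)\rho(\z,y)r_\pi(\z,\dd y)+\sum_ju_t^\omega(z_j)r_{\pi,j}(\z),
\end{equation}
and the measure $u_t^\omega(y)r_\pi(\z,\dd y)$ is zero or admissible at $\z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cG_T$ be generated by the projected process up to time $T$.

(i) On $\{\sigma>t,\zeta>t\}$ the $n+1$ lineages have not merged at all. Dividing \eqref{eq:S1} for $n+1$ lineages by \eqref{eq:S1} for $n$ lineages gives $\PP(\sigma>t\mid\cG_t)=F_t^\omega(\omega_t)$ on $\{\zeta>t\}$. On $\{\sigma\le t\}$, the full and the projected process have the same configuration at time $t$. On this event the projected future therefore has law $P^{\X_t}$ given the full past. It has the same law given $\cG_t$. So $\{\sigma\le t\}$ is independent of the projected future given $\cG_t$, which proves (i).

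(ii) This is \eqref{eq:S2} for the mergers $\zero_n+j$, integrated over the last lineage.

(iii) On $\{\sigma\ge\zeta,\Pi_\zeta=\pi\}$, the first merger of the full process is $\pi^+$ or some $\pi+j$. By \eqref{eq:S2}, the law of $(\zeta,\omega,\X_\zeta)$ on this event is
\[
\frac{N(\z)}{N(\x)}K_t^{\x,\z^\pi}(\dd\omega)\Big(\int_{y\in E}u_t^\omega(y)\rho(\z,y)\nu_{\pi^+}(\dd\z,\dd y)+\sum_ju_t^\omega(z_j)\nu_{\pi+j}(\dd\z)\Big)\dd t .
\]
It is dominated by \eqref{eq:S2} for $\pi$. Since $u_t^\omega>0$, this yields $r_{\pi,j}$ and $r_\pi$, and \eqref{eq:atmerger} with $\cG_\zeta$ in place of $\cG$. By (i), $\PP(\sigma\ge\zeta\mid\cG)$ is the limit of $F_s^\omega(\omega_s)$ along rationals $s\uparrow\zeta$. It is thus $\cG_\zeta$-measurable, and \eqref{eq:atmerger} follows.

On $\{\sigma\le\zeta\}$, the time $\zeta$ is the first or second merger time of the full process. As in (i), the projected future then has law $P^{\z}$ given the full past. It also has law $P^{\z}$ given $\cG_\zeta$. By subtraction, it has law $P^{\z}$ given $\cG_\zeta$ and $\sigma>\zeta$. Given $\cG_\zeta$, the location of the last lineage at time $\zeta$ has, on $\{\sigma>\zeta\}$, the sub-probability law $u_t^\omega(y)\rho(\z,y)r_\pi(\z,\dd y)$. The Markov property of the full process at its first merger now gives the last claim.
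\end{proof}

Part (i) will be combined with the following observation. Suppose that functions $(F_t)_{t>0}$ satisfy
\begin{equation}\label{eq:interlace}
\essinf F_s\ge\esssup F_t\qquad\text{for all }s<t.
\end{equation}
Then the open intervals $(\essinf F_t,\esssup F_t)$ are disjoint. So $F_t$ is a.e.\ constant for all but countably many $t$.

Call a merger $\pi$ \emph{possible} if $\nu_\pi\neq0$. The next lemma adapts a dichotomy from \cite[Section~3.3]{Koe}. Its hypothesis will be checked in both settings below.

\begin{lemma}\label{lem:dich}
Suppose that at every level the left-hand side of \eqref{eq:atmerger} is a.s.\ positive. Then $\one_2$ is possible, and one of the following holds.
\begin{enumerate}
\item \emph{(Star case.)} The possible mergers are exactly $\one_n$, $n\ge2$.
\item \emph{(Generic case.)} For each $n\ge2$ there is a merger $\pi$ of $[n]$ such that $\pi^+$ is possible.
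\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:filter}(iii), a merger is possible if and only if one of its extensions is. By equivariance, every restriction of a possible merger that is still a merger is possible. By non-triviality, $\one_2$ is therefore possible, and (i) holds if no possible merger has two or more blocks.

Otherwise, extend such a merger to a possible merger of a set with at least $2n$ elements. Let $A$ be a largest block and $B$ another block. There are at least $n$ elements outside $B$. Restrict to one element of $B$ and $n$ elements outside $B$, including two from $A$. This gives (ii).
\end{proof}

\begin{lemma}\label{lem:const}
Let $b\ge1$. Let $\tn_\pi\colon E^{|\pi|}\to[0,\infty)$ be equivariant functions, indexed by the mergers with at least $b$ blocks. Suppose that, up to null sets,
\begin{enumerate}
\item $\tn_\pi$ does not depend on the locations of singletons,
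\item $\tn_\pi=\tn_{\pi^+}+\sum_j\tn_{\pi+j}$,
\item $\sum_j\tn_{\zero_n+j}$ is constant for each $n\ge b$.
\end{enumerate}
Then every $\tn_\pi$ is a.e.\ constant.
\end{lemma}

\begin{proof}
We show by induction on $k$ that none of the functions depends on the location of a block of size $k$. For $k=1$ this is (i). After relabelling, a merger with a marked block of size $k+1$ is $\pi+j$, where the $j$th block of $\pi$ has size $k$. Use (ii) if $\pi$ is a merger, and (iii) if $\pi=\zero_n$. In every term other than $\tn_{\pi+j}$, the $j$th block has size $k$. So $\tn_{\pi+j}$ does not depend on $z_j$.
\end{proof}

\begin{lemma}\label{lem:ident}
Suppose that $V$ and $(\nu_\pi)$ are given by \eqref{eq:model} for some $(\Xi,h,\g)$ as in Section~\ref{sec:model}. Suppose also that $\int g_n(y)\rho(\z,y)\dd y=1$ for all $n$ and a.e.\ $\z\in E^n$. Then the process is the $(\Xi,h,\g)$-coalescent.
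\end{lemma}

\begin{proof}
We show that $N(\x)P^{\x}=M^{\x}$ on $\cX_n$, which is clear for $n=1$. Assume it up to level $n$. By \eqref{eq:S2} and \eqref{eq:M}, for $\x\in\cX_{n+1}$ the measure $M^{\x}$ is the restriction of $N(\x)P^{\x}$ to $\{\zeta<\infty\}$. By \eqref{eq:Mcons} and the hypothesis, for a.e.\ $\z$ the total masses of $M^{\z,y}$ and $N(\z,y)P^{\z,y}$ have the same finite integral against $g_n(y)\dd y$. Hence $P^{\x}(\zeta=\infty)=0$ for a.e.\ $\x\in\cX_{n+1}$. By \eqref{eq:S1} and the Markov property, this extends to every $\x\in\cX_{n+1}$.
\end{proof}

\subsection{``Only if'' Direction of Theorem~\ref{thm:main}}
In this section $Y$ is Brownian motion on a compact connected manifold, $\dd y$ is the volume measure, and the $V_n$ are continuous. We first show that all functions $u_t^\omega$ satisfy the same linear relations. We then show that they span a line, and finally compare different levels.

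\subsubsection{Linear Relations}
Fix $n\ge1$, and write $P_t$ for the heat semigroup on any power of $E$. The total mass of \eqref{eq:S1} is at most one, so at each level $P_tN\le\e^{Ct}N$ for some $C$. Hence $N$ is integrable and bounded away from zero at each level, and admissible measures are finite. Put
\[
\bar\rho(y)=\frac{\int_{E^n}N(\z,y)\dd\z}{\int_{E^n}N(\z)\dd\z}.
\]
Then $\bar\rho$ is positive and integrable, and $P_t\bar\rho\le\e^{Ct}\bar\rho$. So $C\bar\rho-\frac12\Delta\bar\rho$ is a non-negative distribution, and $\Delta\bar\rho$ is a finite signed measure. We may therefore define bounded linear functionals of $w\in C(E)$ by
\[
\kappa(w)=\int w\bar\rho\dd y,\qquad
L(w,\z)=\kappa\big(W(\z,\cdot)w\big)-\frac12\int w\dd(\Delta\bar\rho).
\]

Let $u$ be admissible at $\x\in\cX_n$. By Duhamel's formula, $t\mapsto u_t^\omega$ is continuous from $(0,\infty)$ to $C(E)$, and it is a weak solution of $\partial_tu=\frac12\Delta u-W(\omega_t,\cdot)u$. Test this equation against $P_\varepsilon\bar\rho$ and let $\varepsilon\downarrow0$. For continuous $\omega$ we get
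\begin{equation}\label{eq:deriv}
\frac{\dd}{\dd t}\kappa(u_t^\omega)=-L(u_t^\omega,\omega_t).
\end{equation}
Let $T_t^{\z}$ be the strongly continuous semigroup on $C(E)$ generated by $\frac12\Delta-W(\z,\cdot)$. The same argument gives $\frac{\dd}{\dd t}\kappa(T_t^{\z}w)=-L(T_t^{\z}w,\z)$.

For measurable paths $\omega,\omega'$ we have
\[
|\log u_t^\omega-\log u_t^{\omega'}|\le d_t(\omega,\omega'):=\int_0^t\max_y|W(\omega_s,y)-W(\omega'_s,y)|\dd s .
\]
Since $E$ is connected, any measurable path can be approximated in measure by continuous paths with prescribed endpoints. Brownian bridges have full support among those. Hence every $d_t$-ball has positive probability under every bridge, and under every concatenation of two bridges. Consequently, if $u_t^\omega$ lies in a closed subset of $C(E)$ for almost all $\omega$ under one such law, then it does so for all measurable $\omega$. If this holds for a.e.\ $t$, then by continuity it holds for all $t>0$. We refer to this as the \emph{support argument}.

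Let $\cU_n\subset C(E)$ be the closed linear span of all $u_t^\omega$, where $u$ is admissible at level $n$, $t>0$, and $\omega$ is measurable. Since $C(E)$ is separable, countably many $u$ suffice to generate $\cU_n$. Null sets below can thus be chosen independently of $u$.

\begin{lemma}\label{lem:linear}
The hypothesis of Lemma~\ref{lem:dich} holds, and each $\nu_{\zero_n+j}$ has a density. For a.e.\ $\z\in E^n$ and all $w\in\cU_n$,
\begin{align}
\int w(y)\rho(\z,y)\dd y&=\kappa(w),\label{eq:L0}\\
\sum_jw(z_j)\nu_{\zero_n+j}(\z)&=L(w,\z).\label{eq:L1}
\end{align}
For each merger $\pi$ of $[n]$, for $\nu_\pi$-a.e.\ $\z$ and all $w\in\cU_n$,
\begin{equation}\label{eq:L2}
\int w(y)\rho(\z,y)r_\pi(\z,\dd y)+\sum_jw(z_j)r_{\pi,j}(\z)=\kappa(w).
\end{equation}
\end{lemma}

\begin{proof}
Fix $s<t$. By Lemma~\ref{lem:filter}(i) and \eqref{eq:S1}, for a.e.\ $(\z,\z')$ we have $F_s^\omega(\z)\ge F_t^\omega(\z')$ for almost all $\omega$ under $B_s^{\x,\z}*B_{t-s}^{\z,\z'}$. Both sides are $d_t$-continuous in $\omega$, so the inequality holds for all $\omega$. Thus $(F_t^\omega)_{t>0}$ satisfies \eqref{eq:interlace} for every $\omega$.

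For a.e.\ $\z$ the function $\rho(\z,\cdot)$ is integrable, so $F_t^\omega(\z)$ is continuous in $t$. Hence $F_t^\omega$ is a.e.\ constant for every $t$. Integrating against $N(\z)\dd\z$ identifies the constant as $\kappa(u_t^\omega)$. This proves \eqref{eq:L0}.

It follows that a.s.\ $\PP(\sigma>t\mid\cG)=\kappa(u_t^\omega)$ for all $0<t<\zeta$. In particular the left-hand side of \eqref{eq:atmerger} is $\kappa(u_\zeta^\omega)>0$. By \eqref{eq:deriv}, the conditional density of $\sigma$ on $(0,\zeta)$ is $L(u_t^\omega,\omega_t)$. By \eqref{eq:S1}, the law in Lemma~\ref{lem:filter}(ii) is therefore also equal to
\[
\frac{N(\z)}{N(\x)}L(u_t^\omega,\z)K_t^{\x,\z}(\dd\omega)\dd\z\dd t.
\]
So each $\nu_{\zero_n+j}$ has a density, and \eqref{eq:L1} holds with $w=u_t^\omega$ for a.e.\ $(\z,t)$ and $B_t^{\x,\z}$-a.e.\ $\omega$. The support argument extends it to $\cU_n$.

In the same way \eqref{eq:atmerger} gives \eqref{eq:L2}. This relation is closed in $w$, because $u_t^\omega$ is bounded below and so $\rho(\z,y)r_\pi(\z,\dd y)$ is a finite measure.
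\end{proof}

\subsubsection{The Space $\cU_n$ is a Line}
Call $f\in C(E)$ a \emph{multiplier} of $\cU_n$ if $f\cU_n\subset\cU_n$. The multipliers form an algebra that contains the constants. Continuing a path $\omega$ by the constant $\z$ shows that $T_t^{\z}\cU_n\subset\cU_n$. By Duhamel's formula, uniformly as $t\downarrow0$,
\[
t^{-1}(T_t^{\z'}w-T_t^{\z}w)\longrightarrow\big(W(\z,\cdot)-W(\z',\cdot)\big)w .
\]
So $W(\z,\cdot)-W(\z',\cdot)$ is a multiplier for all $\z,\z'\in E^n$.

We use two standard facts about $\frac12\Delta-v$ for continuous $v$. It has discrete spectrum, and its top eigenvalue is simple with a positive eigenfunction, the ground state. Also, an eigenfunction cannot vanish on a non-empty open set, by unique continuation \cite[Theorem~17.2.6]{Hor}.

\begin{lemma}\label{lem:line}
For each $n\ge1$ there is a continuous function $v_{n+1}$ with $V_{n+1}(\x)=\sum_iv_{n+1}(x_i)$. The space $\cU_n$ is spanned by the ground state $g_n$ of $\frac12\Delta-v_{n+1}$, and every measure admissible at level $n$ is a multiple of $g_n(y)\dd y$. For each merger $\pi$ of $[n]$ there is a measure $\nu'_\pi\ll\nu_\pi$ with
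\begin{equation}\label{eq:spect}
\nu_{\pi^+}(\dd\z,\dd y)=\nu'_\pi(\dd\z)\frac{g_{|\pi|}(y)}{g_n(y)}\dd y .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: reductions.} Suppose that all multipliers of $\cU_n$ are constant. Then $W(\z,y)$ is the sum of a function of $\z$ and a function of $y$, and so is $V_{n+1}(\z,y)$. By symmetry $V_{n+1}(\x)=\sum_iv(x_i)$ for a continuous $v$, and $W(\z,y)=v(y)+D(\z)$ for a continuous $D$.

Thus $\cU_n$ is invariant under the semigroup $T_t$ of $\frac12\Delta-v$. Let $\theta$ be the top eigenvalue. For $w\in\cU_n$, the function $\e^{-\theta t}T_tw$ converges uniformly to the top spectral component of $w$. Subtracting this and repeating, we see that $\cU_n$ contains all spectral components of its elements. As it has positive elements, it contains the ground state $g_n$. If $\dim\cU_n>1$, it also contains an eigenfunction $e$ with eigenvalue $\vartheta<\theta$. Differentiating $\kappa(T_t^{\z}\,\cdot\,)$ at $t=0$ gives
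\begin{equation}\label{eq:Leig}
L(g_n,\z)=(D(\z)-\theta)\kappa(g_n),\qquad L(e,\z)=(D(\z)-\vartheta)\kappa(e).
\end{equation}

Conversely, suppose $\dim\cU_n=1$. Then all multipliers are constant, so the above applies. Every admissible $u$ is a multiple of $g_n\dd y$, since it is the weak limit of $u_t^\omega\dd y$ as $t\downarrow0$. It therefore suffices to prove $\dim\cU_n=1$ and \eqref{eq:spect}. Below, $w_0$ denotes a strictly positive element of $\cU_n$.

\emph{Step 2: the multipliers of $\cU_1$ are constant.} Write $\nu=\nu_{\one_2}$. By \eqref{eq:L1} for $w_0$, the density $\nu$ has a continuous version. With this version, $\nu(z)w(z)=L(w,z)$ for all $z\in E$ and $w\in\cU_1$. The open set $O=\{\nu>0\}$ is non-empty by Lemma~\ref{lem:dich}.

Suppose that $f$ is a non-constant multiplier. Choose $z\in O$ and $z'\in E$ with $f(z)\neq f(z')$, and let $\psi=W(z,\cdot)-W(z',\cdot)$. For every multiplier $\phi$,
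\begin{equation}\label{eq:two}
(\nu w_0\phi)(z)-(\nu w_0\phi)(z')=\kappa(\psi\phi w_0).
\end{equation}
For a multiplier $\chi$, take $\phi=\psi\,(\chi-\chi(z))^2(\chi-\chi(z'))^2$. The left-hand side vanishes, and the integrand on the right is non-negative. Therefore
\[
\psi\,(\chi-\chi(z))(\chi-\chi(z'))=0\quad\text{on }E.
\]
With $\chi=\psi$, this shows that $\psi$ takes at most three values. Since $E$ is connected, $\psi$ is constant. With $\chi=f$, which takes infinitely many values, it shows that $\psi=0$. Now \eqref{eq:two} with $\phi=f-f(z')$ reads $\nu(z)w_0(z)(f(z)-f(z'))=0$, a contradiction.

\emph{Step 3: $\dim\cU_1=1$.} Otherwise take $e$ as in Step 1. By \eqref{eq:Leig},
\[
\nu g_1=(D-\theta)\kappa(g_1),\qquad \nu e=(D-\vartheta)\kappa(e).
\]
The first identity gives $D\ge\theta>\vartheta$. If $\kappa(e)\neq0$, the second shows that $e$ has a constant sign, contradicting its orthogonality to $g_1$. If $\kappa(e)=0$, then $e$ vanishes on $O$, contradicting unique continuation.

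\emph{Step 4: the generic case.} Let $n\ge2$ and assume the lemma at lower levels. Let $\pi$ be a merger of $[n]$. For $\nu_\pi$-a.e.\ $\z$, the measure $r_\pi(\z,\cdot)$ is finite by \eqref{eq:L2}, since $\rho(\z,\cdot)$ is bounded below. Combine Lemma~\ref{lem:filter}(iii), the induction hypothesis and the support argument. They show that for $\nu_\pi$-a.e.\ $\z$ and all $w\in\cU_n$, the measure $w(y)r_\pi(\z,\dd y)$ is a multiple of $g_{|\pi|}(y)\dd y$.

In particular $r_\pi(\z,\dd y)$ is a multiple of $(g_{|\pi|}/w_0)\dd y$. By Lemma~\ref{lem:dich}, we can choose $\pi$ and $\z$ for which the multiple is non-zero. Then $w/w_0$ is constant for all $w\in\cU_n$. This proves $\dim\cU_n=1$ and \eqref{eq:spect}.

\emph{Step 5: the star case.} Here \eqref{eq:spect} holds with $\nu'_\pi=0$. For $n\ge2$, \eqref{eq:L2} reads $w\,\nu_{\one_{n+1}}=\kappa(w)\nu_{\one_n}$. Taking $w=w_0$ shows inductively that each $\nu_{\one_n}$ has a continuous density which is positive on $O$. So for $z\in O$ and $w\in\cU_n$, we have $w(z)=0$ if and only if $\kappa(w)=0$.

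Applied to $w=(f-f(z))^2w_0$, this shows that every multiplier $f$ is constant. Suppose that $\dim\cU_n>1$, and take $e$ as in Step 1. The left-hand side of \eqref{eq:L1} is zero, so \eqref{eq:Leig} gives $D=\theta$ and then $\kappa(e)=0$. Hence $e$ vanishes on $O$, which is again impossible.
\end{proof}

\subsubsection{Comparison of Levels}
Normalise $\int g_n=1$. Let $\theta_n$ be the top eigenvalue of $\frac12\Delta-v_{n+1}$, and put $v_1=0$. Rescale $N$ successively on $\cX_2,\cX_3,\ldots$ so that $\kappa(g_n)=1$ at each level. By \eqref{eq:L0}, $\int g_n(y)\rho(\z,y)\dd y=1$ for a.e.\ $\z\in E^n$.

All $\nu_\pi$ have densities, by induction from Lemma~\ref{lem:linear}, Lemma~\ref{lem:filter}(iii) and \eqref{eq:spect}. The relations \eqref{eq:L1} and \eqref{eq:L2} become, almost everywhere,
\begin{align}
\sum_{j=1}^ng_n(z_j)\nu_{\zero_n+j}(\z)&=\sum_{j=1}^n(v_{n+1}-v_n)(z_j)-\theta_n,\label{eq:R1}\\
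\nu_\pi(\z)&=\nu'_\pi(\z)+\sum_jg_n(z_j)\nu_{\pi+j}(\z),\label{eq:R2}
\end{align}
where $\pi$ is any merger of $[n]$. In particular all these densities are bounded.

\begin{lemma}\label{lem:levels}
All $g_n$ are equal.
\end{lemma}

\begin{proof}
Let $n\ge2$, and suppose that $R=g_{n-1}/g_n$ is not constant. Apply \eqref{eq:spect} to each singleton of $\zero_n+j$. By equivariance, there is a bounded function $a$ for which \eqref{eq:R1} reads
\begin{equation}\label{eq:aR}
\sum_{j=1}^na(z_j)\prod_{i\neq j}R(z_i)=\sum_{j=1}^n(v_{n+1}-v_n)(z_j)-\theta_n.
\end{equation}
Let $\ell$ be integration against a bounded function, chosen so that $\ell(1)=0$ and $\ell(R)=1$. Applying $\ell$ in both $z_1$ and $z_2$, and dividing by $\prod_{i\ge3}R(z_i)$, gives
\begin{equation}\label{eq:ell}
2\ell(a)+\sum_{j=3}^n\frac{a(z_j)}{R(z_j)}=0 .
\end{equation}
It suffices to show that $a=cR$ for a constant $c$. Indeed, \eqref{eq:ell} then gives $c=0$. By \eqref{eq:aR}, $v_{n+1}-v_n$ is then constant, so $g_n=g_{n-1}$, a contradiction.

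For $n\ge3$, \eqref{eq:ell} itself shows that $a/R$ is constant. Hence $g_2=g_3=\ldots=:g$. Potentials with the same ground state differ by a constant, so $v_{n+1}-v_n$ is constant for $n\ge3$.

It remains to treat $n=2$, where $R=g_1/g$. Put
\begin{equation}\label{eq:tilde}
\tn_\pi(\z)=\nu_\pi(\z)\prod_{B\in\pi}g(z_B)^{|B|-1}.
\end{equation}
By \eqref{eq:spect}, \eqref{eq:R1} and \eqref{eq:R2}, Lemma~\ref{lem:const} applies with $b=3$. So $\tn_\pi$ is constant if $|\pi|\ge3$.

Write $\tn_{k,l}(z_1,z_2)$ for a merger with two blocks, of sizes $k$ and $l$, located at $z_1$ and $z_2$. For $k\ge2$ and $l\ge1$, \eqref{eq:spect} and \eqref{eq:R2} give bounded functions $A_k\ge0$, with $A_2=a$, such that
\[
\tn_{k,1}=A_k(z_1)R(z_2),\qquad
\tn_{\one_k}=A_k+\tn_{\one_{k+1}},\qquad
\tn_{k,l+1}=\tn_{k,l}-\tn_{k+1,l}+\text{const}.
\]
By induction on $l$, we get $\tn_{k,l}=A_{k,l}(z_1)R(z_2)+\text{const}$ for bounded functions $A_{k,l}$, and $A_{k,2}=A_k-A_{k+1}$. Apply $\ell$ in $z_2$ to the symmetry $\tn_{k,2}(z_1,z_2)=\tn_{2,k}(z_2,z_1)$. This gives
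\[
A_k-A_{k+1}=\ell(A_{2,k})R,\qquad k\ge2 .
\]
Moreover $\sum_kA_k\le\tn_{\one_2}$, so $A_k\to0$ a.e. Hence $a=\lim_k(A_2-A_k)$ is a multiple of $R$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:if} shows that every pair occurs and that (iii) implies (i). Clearly (i) implies (ii).

Assume (ii). By Lemma~\ref{lem:levels}, all $g_n$ equal $g$, so $v_n-v_2$ is constant for $n\ge2$. Put $h=v_2-\min v_2$. Then $V_n=\sum_ih(x_i)+\beta_n$ for $n\ge2$, with constants $\beta_n$. The function $g$ is the ground state of $\frac12\Delta-h$, with eigenvalue $\theta$, say. In the notation \eqref{eq:tilde}, equation \eqref{eq:R1} becomes
\begin{equation}\label{eq:beta}
\tn_{\one_2}=h+\beta_2-\theta,\qquad\sum_j\tn_{\zero_n+j}=\beta_{n+1}-\beta_n-\theta\quad(n\ge2).
\end{equation}
By \eqref{eq:spect} and \eqref{eq:R2}, conditions (i) and (ii) of Lemma~\ref{lem:const} hold for all mergers. So that lemma applies with $b=2$, and $\tn_\pi$ is a constant $\lambda_\pi\ge0$ whenever $|\pi|\ge2$.

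The difference $\tn_{\one_n}-\tn_{\one_{n+1}}$ is one of these constants. Hence $\tn_{\one_n}=h+\lambda_{\one_n}$ for a constant $\lambda_{\one_n}$, which is non-negative because $h$ is continuous and $\min h=0$. The numbers $\lambda_\pi$ satisfy \eqref{eq:rec}, so they are the rates of a $\Xi$-coalescent. We have $(\Xi,h)\neq(0,0)$ because $\one_2$ is possible. By \eqref{eq:total} and \eqref{eq:beta}, $\beta_n=\lambda_n+(n-1)\theta$. Thus \eqref{eq:model} holds, and Lemma~\ref{lem:ident} gives (iii).

Uniqueness of $\mu_{\x}$ is part of Lemma~\ref{lem:line}. If two continuous interactions $V$ and $V'$ describe the same coalescent, then $\int_0^t(V_2-V_2')(\omega_s)\dd s$ is a.s.\ constant under some bridge. Approximating constant paths shows that $V_2-V_2'$ is constant. So the coalescent determines $h$, and with it $g$. By Lemma~\ref{lem:structure} and $\int N(\x,y)g(y)\dd y=N(\x)$, it then determines $N$. Finally \eqref{eq:S2} determines $(\nu_\pi)$, and hence $\Xi$.
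\end{proof}

\subsection{``Only if'' Direction of Theorem~\ref{thm:gen}}
We return to a general motion, and assume that our coalescent is a $Y$-spatial coalescent. In Lemma~\ref{lem:structure}, each $V_n$ is then a constant $\beta_n$, with $\beta_1=0$. At level $n$, the function
\[
u_t(y)=\e^{-(\beta_{n+1}-\beta_n)t}\int u(\dd y')p_t(y',y)
\]
does not depend on $\omega$, and neither does $F_t$.

\begin{lemma}\label{lem:free}
For every merger $\pi$ there is a measure $\nu'_\pi$ with $\nu_{\pi^+}(\dd\z,\dd y)=\nu'_\pi(\dd\z)\dd y$.
\end{lemma}

\begin{proof}
Start from $(\x,x')\in\cX$, and consider the event that the only merger up to time $1$ is $\pi^+$. Let $s$ be its time, $(\z,y)$ the state at time $s$, and $(\z',y')$ the state at time $1$. By Lemma~\ref{lem:structure}, their joint law is a positive function of $(s,\z,\z',y')$ times
\[
p_s(x',y)p_{1-s}(y,y')\,\nu_{\pi^+}(\dd\z,\dd y)\dd s\dd\z'\dd y' .
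\]
In a $Y$-spatial coalescent the last lineage is a bridge on $[0,1]$ given $(s,\z,\z',y')$. So the conditional law of $y$ is proportional to $p_s(x',y)p_{1-s}(y,y')\dd y$. Comparing the two expressions gives the claim.
\end{proof}

Let $u$ be admissible at level $n$. On $\{\zeta>t\}$, the pair $(\omega_s,\omega_t)$ has a positive density for $0<s<t$. So Lemma~\ref{lem:filter}(i) implies \eqref{eq:interlace}. There is therefore a positive, non-increasing, right-continuous function $c$ with $F_t=c(t)$ a.e., for all but countably many $t$.

Hence a.s.\ $\PP(\sigma>t\mid\cG)=c(t)$ for all $t<\zeta$. The left-hand side of \eqref{eq:atmerger} is $c(\zeta-)>0$, so Lemma~\ref{lem:dich} applies. Comparing Lemma~\ref{lem:filter}(ii) with \eqref{eq:S1} gives
\begin{equation}\label{eq:free1}
\sum_ju_t(z_j)\,\nu_{\zero_n+j}(\dd\z)\dd t=-\dd c(t)\dd\z .
\end{equation}
All $\nu_\pi$ have densities, by induction from \eqref{eq:free1}, Lemma~\ref{lem:filter}(iii) and Lemma~\ref{lem:free}. Note also that $u_t<\infty$ a.e., because $F_t\le1$ a.e.

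\begin{lemma}\label{lem:freeline}
For each $n$ there is an eigenfunction $g_n$ such that every measure admissible at level $n$ is a multiple of $g_n(y)\dd y$. In the generic case we may take $g_n=g_1$.
\end{lemma}

\begin{proof}
Let $u$ be admissible at $\x\in\cX_n$. Suppose first that $u_t$ is a multiple of a fixed function $g\colon E\to(0,\infty)$ for a.e.\ $t$. For any $s>0$ we can choose $t$ such that this holds at both $t$ and $t+s$. Hence $\int g(y)p_s(y,\cdot)\dd y=b(s)g$ a.e., for some $b(s)\in(0,\infty)$. The function $b$ is measurable and multiplicative, so $g$ is an eigenfunction.

It follows that some multiple $u'$ of $g\dd y$ has $u'_t=u_t$ a.e., for every $t>0$. By \eqref{eq:S1}, the measures $\int u(\dd y)N(\x,y)P^{\x,y}$ and $\int u'(\dd y)N(\x,y)P^{\x,y}$ then give the same law to the state at time $t$ on the event that no merger has occurred. Let $t\downarrow0$. Monotone convergence shows that the second measure is finite too, and right-continuity of paths gives $u=u'$.

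It remains to find such a function $g=g_n$ that does not depend on $u$. For $n=1$, \eqref{eq:free1} and $\nu_{\one_2}\neq0$ show that $u_t\nu_{\one_2}$ is a.e.\ equal to a positive constant, for a.e.\ $t$. So $\nu_{\one_2}>0$ a.e., and we take $g_1=1/\nu_{\one_2}$.

Let $n\ge2$. In the generic case, choose a merger $\pi$ of $[n]$ such that $\pi^+$ is possible. By Lemmas~\ref{lem:filter}(iii) and~\ref{lem:free}, $u_t\dd y$ is admissible at level $|\pi|<n$ for a.e.\ $t$. By induction, $u_t$ is a multiple of $g_1$. In the star case, \eqref{eq:atmerger} gives $u_t\nu_{\one_{n+1}}=c(t)\nu_{\one_n}$ for a.e.\ $t$. By induction both densities are positive a.e., and we take $g_n=\nu_{\one_n}/\nu_{\one_{n+1}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
By Proposition~\ref{prop:if}, it remains to identify a coalescent that satisfies condition (ii), and to prove uniqueness.

Let $\theta_n$ be the eigenvalue of $g_n$, and put $a_n=\beta_{n+1}-\beta_n-\theta_n$. For $u=g_n\dd y$ we have $u_t=\e^{-a_nt}g_n$. Since $F_t$ is a.e.\ constant for some $t$, so is $\int g_n(y)\rho(\,\cdot\,,y)\dd y$. Rescale $N$ successively so that these constants equal $1$. Then \eqref{eq:free1} and \eqref{eq:atmerger} become
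\[
\sum_jg_n(z_j)\nu_{\zero_n+j}=a_n,\qquad\nu_\pi=\nu'_\pi+\sum_jg_n(z_j)\nu_{\pi+j}.
\]

In the generic case, define $\tn_\pi$ by \eqref{eq:tilde} with $g=g_1$. Lemma~\ref{lem:const} applies with $b=1$. So the $\tn_\pi$ are constants $\lambda_\pi$ that satisfy \eqref{eq:rec}, with $\lambda_{\one_2}>0$. By \eqref{eq:total}, $a_n=\lambda_{n+1}-\lambda_n$.

In the star case we have $a_1>0$ and $a_n=0$ for $n\ge2$. Also $\nu_{\one_n}=a_1/(g_1\cdots g_{n-1})$, and we put $\lambda_{\one_n}=a_1$.

In both cases \eqref{eq:model} holds with $h=0$, and Lemma~\ref{lem:ident} identifies the process. By Lemma~\ref{lem:freeline}, $\mu_{\x}$ is unique. By \eqref{eq:mu} and the uniqueness of $N$, each $g_n$ is unique up to a factor. Then \eqref{eq:S2} and \eqref{eq:model} determine $\Xi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Rd}]
(i) An eigenfunction satisfies $\e^\theta g\ge(\inf p_1)\int g$, so it is integrable. Integrating the eigenvalue equation gives $\theta=0$. By Doeblin's theorem there is exactly one stationary density.

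(ii) The eigenfunctions are, up to null sets, the positive solutions of $\frac12\Delta g=\theta g$ on $\R^d$. There are none for $\theta<0$, and they are constant for $\theta=0$ by Liouville's theorem. For $\theta>0$ they are exactly the stated mixtures of exponentials \cite{CL}.
\end{proof}

\end{document}
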